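\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}
\def\JJ{\mathfrak{I}}
\def\MM{\mathcal{M}}
\def\CC{\mathcal{C}}
\def\RR{\mathbb{R}}
\def\id{\mathrm{id}}
\def\supp{\mathrm{supp}}
\def\conv{\mathrm{conv}}
\def\one{\mathbf{1}}

\begin{document}

\title{The structure of the lower bound for VIX futures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
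We characterize the solutions of the subreplication problem for VIX futures given two S\&P~500 smiles, and of a family of concave martingale optimal transport (MOT) problems that contains it. For arbitrary marginals there is an optimal subhedge, generated by a single function of one variable, a barrier. The same barrier yields a necessary and sufficient condition for a model to attain the bound. If the second marginal is atomless, then in every such model the VIX is either zero or a fixed function of the value of the index thirty days \emph{later}. Under an additional support or tail condition, which lognormal marginals satisfy, the extremal model is unique.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about minimizing a concave function of a conditional expectation over one-step martingales with given marginals. Informally, such a minimizer profits from information: the conditioning is not only on the current value of the martingale, and the choice of what else is known is part of the optimization. The leading example is the lowest price of a VIX future that is compatible with the prices of index options. We prove for it a theorem of Brenier type, consisting of the existence of an optimal potential, a characterization of the optimizers in terms of this potential, and uniqueness.

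\smallskip
\noindent{\bf General notation.} As in \cite{cv}, integrals and conditional expectations under a measure $\pi$ are denoted by $\pi[Z]$ and $\pi[Z\vert\,\cdot\,]$, and $Z_\star\pi$ is the image of $\pi$ under $Z$. The derivative of a convex or concave function is its right derivative.

\subsection{Motivation: subreplication of VIX futures}
Let $X$ and $Y$ be the values of the S\&P~500 at two dates $\tau=30$ days apart. Vanilla options determine their risk-neutral laws $\mu_1$ and $\mu_2$. The VIX at the first date is $V=\sqrt W$, where $W$ is the price at that date of the payoff $-\frac2\tau\ln(Y/X)$. Building on De Marco and Henry-Labord\`ere \cite{dh}, Guyon, Menegaux and Nutz \cite[Theorem~4.1]{gmn} showed that the sub- and superreplication prices of the VIX future are the least and the greatest expectation of $V$ over all joint laws of $(X,W,Y)$ consistent with this description.

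The two bounds are quite different. In the numerical experiments of \cite{gmn} the elementary upper bound given by Jensen's inequality is close to sharp, whereas the elementary lower bound, zero, is far from it. It is thus mainly in the lower bound that the smiles matter. The upper bound also reduces to a problem over martingale couplings of $\mu_1$ and $\mu_2$, which was studied by Cox and Vidmar \cite{cv}. The lower bound does not reduce in this way, and they explicitly leave it aside.

\subsection{A class of concave MOT problems}\label{subsection:class}
Throughout, $\JJ\subset\RR$ is a non-empty open interval and $\gamma:\JJ\to\RR$ is strictly convex. The probabilities $\mu_1,\mu_2$ on $\JJ$ have finite means and are in convex order, and $\mu_2[\gamma^+]<\infty$. Let $(X,W,Y)$ be the canonical projections on $\JJ\times[0,\infty)\times\JJ$. A \emph{model} is a probability $\pi$ on this space such that
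\begin{equation}\label{eq:model}
X_\star\pi=\mu_1,\quad Y_\star\pi=\mu_2,\quad \pi[Y\vert X,W]=X,\quad \pi[\gamma(Y)\vert X,W]=\gamma(X)+W.
\end{equation}
The set $\MM'$ of models is non-empty by Strassen's theorem \cite{strassen}, and every model has $\pi[W]=\sigma^2:=\mu_2[\gamma]-\mu_1[\gamma]$. We consider
\begin{equation}\label{eq:problem}
P:=\inf_{\pi\in\MM'}\pi[\phi(W)],
\end{equation}
where $\phi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, $\phi(0)=0$, and $\phi(w)/w\to0$ as $w\to\infty$. Then
$$\phi^*(\theta):=\sup_{w\ge0}(\phi(w)-\theta w)<\infty,\qquad\theta>0.$$
Our main interest is in strictly concave $\phi$. The \emph{VIX case} is $\JJ=(0,\infty)$, $\gamma=-\frac2\tau\ln$ and $\phi=\sqrt\cdot$.

Jourdain and Pammer \cite{jp} placed \eqref{eq:problem} in a general theory of MOT with an information parameter, and proved that the lower VIX bound is continuous in the marginals. In \cite{gmn} one finds, besides the absence of a duality gap, the existence of a minimizer, the solution for two-point $\mu_2$, and a tractable family of ``functionally generated'' subhedges that performs well numerically. To our knowledge the existence of an optimal subhedge, the form of the minimizers and their uniqueness have all remained open. Dual attainment is delicate already in linear MOT \cite{bnt,blo}. For weak transport it is known when the martingale constraint is relaxed \cite{bprs}, or under a constraint qualification \cite{cms}.

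The closest structural result is that of Beiglb\"ock and Juillet \cite[Theorem~1.1]{shadow}. They attach to the initial point a label with a \emph{prescribed} joint law, and solve a linear problem by running Brownian motion up to a closed set that depends monotonically on the label. The kernels involved go back to Kellerer \cite{kellerer}. Linearizing $\phi$ suggests that a minimizer of \eqref{eq:problem} is such a ``lifted shadow coupling'', with label $W$. But the law of $(X,W)$ is precisely our unknown, and since we minimize a concave function, linearization cannot certify optimality. We mention also Hobson and Norgilas \cite{hn}, who simplify the dual of the related problem of pricing Bermudan options with convex payoffs and solve it for a class of marginals, and the two-point kernels that arise in Bayesian persuasion \cite{kcw}.

\subsection{Overview of results}
For a closed set of strikes $K\subset\JJ$ let $g_K\ge0$ be the error made when $\gamma$ is interpolated linearly between the points of $K$. A \emph{barrier} is a lower semicontinuous $R:\JJ\to[0,\infty]$, and we write $g_\theta:=g_{\{R\le\theta\}}$. We describe the results in the VIX case.

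First, the dual problem reduces to a maximization over barriers, and the maximum is attained (Theorem~\ref{theorem:duality}). When $\mu_2$ has compact support this reads
\begin{equation}\label{eq:intro}
\min_{\pi\in\MM'}\pi[V]=\max_R\left\{\mu_1\left[\inf_{\theta>0}\left(\frac1{4\theta}+\int_0^\theta g_s\,ds\right)\right]-\mu_2\left[\int_0^\infty g_s\,ds\right]\right\}.
\end{equation}
For general marginals the contributions of $s\le1$ to the two terms are priced together, as calendar spreads. No irreducibility or regularity is assumed. The linear program of \cite{gmn} has four unknown functions, two of them bivariate, and a constraint in three variables. Formula \eqref{eq:intro} has one univariate unknown and no hedging constraint.

Second, one optimal barrier describes all the minimizers (Theorem~\ref{theorem:structure}). A model is optimal if and only if
\begin{itemize}
\item $\theta=1/(2V)$ attains the infimum in \eqref{eq:intro} at the point $X$, with $\theta=\infty$ allowed; and
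\item when $V>0$, the index moves to one of the two points of $\{R\le 1/(2V)\}$ that are adjacent to $X$.
\end{itemize}
If $\mu_2$ is atomless, then $V=1/(2R(Y))$ on $\{V>0\}$, and the model is carried by three graphs over $Y$ (Proposition~\ref{proposition:graphs}). By contrast, $V$ need not be a function of $X$, even if $\mu_1$ has a density (Example~\ref{example:explicit}, in which $\gamma$ is quadratic).

Third, for atomless $\mu_2$ the minimizer is unique as soon as $\mu_1$ has compact support, or a mild tail condition holds (Theorem~\ref{theorem:unique}). A VIX future that trades at its lower bound then determines the price of every claim on $(X,V,Y)$, in particular the whole VIX smile.

It follows that under the tail condition, and so already for Black--Scholes smiles, none of the functionally generated subhedges of \cite{gmn} is optimal (Corollary~\ref{corollary:ridge}). For atomless $\mu_1$ we also obtain the value and the minimizers of the minimization problem of \cite{cv} (Corollary~\ref{corollary:cv}).

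As with Brenier's potential, the optimal barrier is not in general available in closed form. Uniqueness can fail if $\mu_2$ has atoms, and we do not know whether the tail condition can be dropped.

\subsection{Structure of the paper}
Section~\ref{section:duality} introduces barriers and proves the duality theorem; it does not use concavity of $\phi$. Section~\ref{section:concave} treats strictly concave $\phi$. There, Subsection~\ref{subsection:characterization} characterizes the minimizers, Subsection~\ref{subsection:atomless} specializes to atomless $\mu_2$, Subsection~\ref{subsection:unique} proves uniqueness, and Subsection~\ref{subsection:consequences} returns to the problems of \cite{gmn} and \cite{cv}.

\section{Optimization over barriers}\label{section:duality}
Topological notions for subsets of $\JJ$ are relative to $\JJ$. The price of the calendar spread with strike $k$ is
$$D(k):=\mu_2[(\id-k)^+]-\mu_1[(\id-k)^+]=\mu_2[(k-\id)^+]-\mu_1[(k-\id)^+].$$
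The function $D$ is continuous and nonnegative. Writing a $\mu_2$-integrable convex $f:\JJ\to\RR$ as an affine function plus a mixture of calls and puts gives
\begin{equation}\label{eq:spread}
\mu_2[f]-\mu_1[f]=\int_\JJ D(k)\,f''(dk).
\end{equation}

\begin{definition}
For $a<b$ in $\JJ$ let $\ell_{ab}$ be the affine function that agrees with $\gamma$ at $a$ and $b$. For closed $K\subset\JJ$ set
$$\gamma_K:=\gamma\lor\sup\{\ell_{ab}:[a,b]\subset\JJ\backslash K\},\qquad g_K:=\gamma_K-\gamma.$$
The components of $\JJ\backslash K$ are the \emph{gaps} of $K$. A gap is \emph{proper} if both of its endpoints belong to $\JJ$.
\end{definition}

\begin{remark}\label{remark:gaps}
The function $\gamma_K:\JJ\to(-\infty,\infty]$ is convex and lower semicontinuous, and it decreases as $K$ grows. By strict convexity $\{g_K=0\}=K$. On a proper gap $(a,b)$ we have $\gamma_K=\ell_{ab}$. On any gap, $\gamma_K$ is locally an increasing limit of affine functions, so there it is either affine or identically $\infty$.
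\end{remark}

\begin{lemma}\label{lemma:convergence}
Let $K$ and $K_n$, $n\in\mathbb N$, be closed, and let $x_n\to x$ in $\JJ$.
\begin{enumerate}[(i)]
\item\label{conv:i} If each compact subset of $\JJ\backslash K$ is disjoint from $K_n$ for all large $n$, then $\liminf g_{K_n}(x_n)\ge g_K(x)$.
\item\label{conv:ii} If $g_K$ is finite and each point of $K$ is the limit of a sequence $k_n\in K_n$, then $\limsup g_{K_n}(x_n)\le g_K(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{conv:i} follows from the definition. If \ref{conv:ii} fails, there is an $\varepsilon>0$ and, along a subsequence, there are $a_n<x_n<b_n$ with $[a_n,b_n]\subset\JJ\backslash K_n$ and $\ell_{a_nb_n}(x_n)>\gamma_K(x)+\varepsilon$. We may assume that $a_n\to a$ and $b_n\to b$ in $[-\infty,\infty]$. If $a=b$, then $\ell_{a_nb_n}(x_n)\to\gamma(x)$, which is impossible. So $a<b$, and $(a,b)$ does not meet $K$. Hence $\gamma_K$ agrees on $[a,b]\cap\JJ$ with an affine function $\ell$, and
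$$\ell_{a_nb_n}(x_n)\le\ell(x_n)+\max\{(\gamma-\ell)(a_n),(\gamma-\ell)(b_n)\}.$$
Now $\limsup(\gamma-\ell)(a_n)\le0$. This holds by continuity if $a\in\JJ$, and otherwise because eventually $a_n\in(a,b)$. The same is true of $b_n$. Since $\ell(x_n)\to\gamma_K(x)$, we have a contradiction.
\end{proof}

We come to the dual variables.

\begin{definition}\label{definition:barrier}
A \emph{barrier} is a lower semicontinuous $R:\JJ\to[0,\infty]$. For $\theta\in(0,\infty)$ we write $K_\theta:=\{R\le\theta\}$, $\gamma_\theta:=\gamma_{K_\theta}$ and $g_\theta:=g_{K_\theta}$. The barrier is \emph{admissible} if every $g_\theta$ is finite and $\mu_2$-integrable, and
$$c(R):=\int_0^\infty\big(\mu_2[g_\theta]-\one_{\{\theta\le1\}}\mu_1[g_\theta]\big)\,d\theta<\infty.$$
Whenever the $g_\theta$ are finite we set
\begin{align*}
\Lambda(x,w)&:=\int_0^\infty\big((g_\theta(x)-w)^+-\one_{\{\theta\le1\}}g_\theta(x)\big)\,d\theta\in[-w,\infty],\\
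u(x)&:=\inf_{w\ge0}\big(\phi(w)+\Lambda(x,w)\big).
\end{align*}
The \emph{value} of an admissible barrier is $\Psi(R):=\mu_1[u]-c(R)\in[-\infty,\infty)$.
\end{definition}

\begin{remark}
All this is well-defined. The function $g_\theta(x)$ is nonincreasing in $\theta$ and continuous in $x$. We have $\mu_2[g_\theta]-\mu_1[g_\theta]\ge-\sigma^2$, because $\gamma_\theta$ is convex. Since $\Lambda(x,\cdot)$ is right-continuous, $u$ is Borel. Finally, the choice $w=g_1(x)$ gives $\Lambda(x,w)=-w$, so that
\begin{equation}\label{eq:u-bounded}
u\le\phi^*(1)\quad\text{for every barrier with finite }g_\theta.
\end{equation}
If $\int_0^1\mu_1[g_\theta]d\theta<\infty$, then the terms carrying $\one_{\{\theta\le1\}}$ cancel, and
\begin{equation}\label{eq:plain}
\Psi(R)=\mu_1\left[\inf_{w\ge0}\left(\phi(w)+\int_0^\infty(g_\theta-w)^+d\theta\right)\right]-\int_0^\infty\mu_2[g_\theta]\,d\theta.
\end{equation}
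\end{remark}

\begin{proposition}\label{proposition:weak}
Let $\pi\in\MM'$ and let $R$ be admissible. Then
$$e_\theta:=\pi[g_\theta(Y)\vert X,W]-(g_\theta(X)-W)^+\ge0$$
a.s.\ for each $\theta>0$, and
\begin{equation}\label{eq:slack}
\pi[\phi(W)]-\Psi(R)=\pi\big[\phi(W)+\Lambda(X,W)-u(X)\big]+\int_0^\infty\pi[e_\theta]\,d\theta\ge0.
\end{equation}
\end{proposition}

\begin{remark}\label{remark:hedge}
The number $\Psi(R)$ is the price of a pathwise subhedge. Put
\begin{multline*}
h_\theta(x,w,y):=g_\theta(y)-\one_{\{\theta\le1\}}g_\theta(x)\\
-\one_{\{g_\theta(x)>w\}}\big(\gamma_\theta'(x)(y-x)-(\gamma(y)-\gamma(x)-w)\big).
\end{multline*}
This is a position in vanilla options, together with costless trades in the index and in the forward-starting $\gamma$-contract. Convexity of $\gamma_\theta$ shows that $h_\theta$ dominates the integrand of $\Lambda$. Hence
$$u(x)-\int_0^\infty h_\theta(x,w,y)\,d\theta\le\phi(w)\quad\text{for all }(x,w,y),$$
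and the left-hand side has expectation $\Psi(R)$ in every model. It is in this sense that an optimal subhedge exists. We allow it to equal $-\infty$ on a set that no model charges and, in the spirit of \cite{bnt}, we do not ask that the two legs of its calendar spread be separately integrable. A single $h_\theta$ with a single gap is essentially a ``hockey stick'' portfolio of \cite{gmn}.
\end{remark}

\begin{proof}
By Jensen's inequality for $\gamma_\theta$ and by \eqref{eq:model}, $\pi[g_\theta(Y)\vert X,W]\ge g_\theta(X)-W$. As $g_\theta\ge0$, we get $e_\theta\ge0$. The integrand of $\Lambda(X,W)$ is at least $-W\one_{\{\theta\le1\}}$, so Tonelli's theorem gives $\pi[\Lambda(X,W)]+\int_0^\infty\pi[e_\theta]d\theta=c(R)$. This is \eqref{eq:slack}.
\end{proof}

The next proof shows where barriers come from. Given a payoff $f$ at the second date, $R(y)$ is the least multiple of $\gamma$ that must be added to $f$ for the sum to touch its convex envelope at $y$.

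\begin{proposition}\label{proposition:finite}
Let $\mu_1$ and $\mu_2$ have finite supports, and let $\varepsilon>0$. There is an admissible barrier $R$, vanishing off the interior of $\conv(\supp(\mu_2))$, with $\Psi(R)\ge P-\varepsilon$.
\end{proposition}
\begin{proof}
Let $S:=\supp(\mu_2)$, $I:=\conv(S)$ and $\mu_1=:\sum_im_i\delta_{x_i}$. For $x\in I$ let $\mathcal P_x$ be the set of probabilities on $S$ with mean $x$. The convex hull $\mathcal Z$ of
$$\Big\{\Big(\sum_im_ip_i,\ \sum_im_i\phi\big(p_i[\gamma]-\gamma(x_i)\big)\Big):p_i\in\mathcal P_{x_i}\text{ for all }i\Big\}\subset\RR^S\times\RR$$
is compact. Every $(\mu_2,t)\in\mathcal Z$ arises from a model of value $t$: draw at random one of the families $(p_i)$ in the convex combination, put $W=p_i[\gamma]-\gamma(x_i)$ on $\{X=x_i\}$, and use the tower property. Thus the lower semicontinuous convex function $\beta\mapsto\inf\{t:(\beta,t)\in\mathcal Z\}$ is at least $P$ at $\mu_2$. By the Fenchel--Moreau theorem there is an $f:S\to\RR$ such that
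\begin{equation}\label{eq:fm}
\mu_1[\hat f]-\mu_2[f]\ge P-\varepsilon,\quad\text{where }\hat f(x):=\min_{p\in\mathcal P_x}\big(\phi(p[\gamma]-\gamma(x))+p[f]\big).
\end{equation}

For $\theta\ge0$ let $F_\theta(x):=\min_{p\in\mathcal P_x}p[f+\theta\gamma]$, $x\in I$, be the convex envelope of $f+\theta\gamma$, and let $S_\theta:=\{y\in S:F_\theta(y)=f(y)+\theta\gamma(y)\}$. Adding a multiple of a tangent of $\gamma$ to a supporting line shows that $S_\theta$ increases with $\theta$. It is right-continuous in $\theta$ and contains the endpoints of $I$. By strict convexity it equals $S$ for large $\theta$. So the sets $K_\theta:=S_\theta\cup(\JJ\backslash I)$ are the sublevel sets of an admissible barrier $R$, to which \eqref{eq:plain} applies.

Fix $x\in I$. The minimum defining $F_\theta(x)$ is attained by the law $p_\theta\in\mathcal P_x$ carried by the points of $S_\theta$ nearest to $x$ on either side (by $\delta_x$ if $x\in S_\theta$). The map $\theta\mapsto p_\theta$ is a step function, and $p_\theta[\gamma]=\gamma_\theta(x)$. As $F_\theta(x)$ is continuous in $\theta$, the one-sided limits $p_{\theta\pm}$ attain the minimum too, and
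\begin{equation}\label{eq:envelope}
F_\theta(x)-\theta\gamma(x)=F_0(x)+\int_0^\theta g_s(x)\,ds.
\end{equation}
Taking $\theta$ large gives $f=F_0+\int_0^\infty g_s\,ds$ on $S$. We claim that
\begin{equation}\label{eq:claim}
\hat f(x)\le F_0(x)+\phi(w)+\int_0^\infty(g_s(x)-w)^+ds,\qquad w\ge0.
\end{equation}
If $w<\lim_{s\to\infty}g_s(x)$, the integral is infinite. If $w\ge g_{0+}(x)$, use $p=p_{0+}$ and the monotonicity of $\phi$. Otherwise $g_{\theta+}(x)\le w\le g_{\theta-}(x)$ for some $\theta>0$. Then a mixture $p$ of $p_{\theta-}$ and $p_{\theta+}$ has $p[\gamma]=\gamma(x)+w$, and by \eqref{eq:envelope}
$$p[f]=F_\theta(x)-\theta(\gamma(x)+w)=F_0(x)+\int_0^\theta(g_s(x)-w)\,ds.$$
The last integral is the one in \eqref{eq:claim}, which proves the claim.

It follows that $\mu_1[\hat f]-\mu_2[f]\le\Psi(R)+\mu_1[F_0]-\mu_2[F_0]\le\Psi(R)$, since $F_0$ is convex. Now use \eqref{eq:fm}.
\end{proof}

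Unlike payoffs, barriers form a compact set. This leads to the main result of the section.

\begin{theorem}\label{theorem:duality}
Under the standing assumptions of Subsection~\ref{subsection:class},
$$\min_{\pi\in\MM'}\pi[\phi(W)]=\max\{\Psi(R):R\text{ an admissible barrier}\},$$
and both extrema are attained. The optimal barrier can be chosen to vanish off the interior of $I:=\conv(\supp(\mu_2))$.
\end{theorem}

\begin{remark}\label{remark:compact}
If $I$ is compact, then for such a barrier the $g_\theta$ are uniformly bounded, and \eqref{eq:plain} applies. Since $\phi$ need not be concave, the theorem also covers lower bounds for VIX calls, with $\phi(w)=(\sqrt w-k)^+$. Upper bounds for VIX puts correspond to $\phi(w)=\sqrt w\land k$.
\end{remark}

\begin{proof}
{\bf Discretization.} Let $(\xi,\zeta)$ be a martingale with marginals $\mu_1,\mu_2$. Take a refining sequence of finite partitions of $\JJ$ into intervals that generates the Borel $\sigma$-field. Let $\xi_n$ be the conditional expectation of $\xi$ given its cell in the $n$-th partition. Let $\zeta_n$ be that of $\zeta$ given the cells of both $\xi$ and $\zeta$. Then $(\xi_n,\zeta_n)$ is a martingale with finitely many values in $I$, and it converges to $(\xi,\zeta)$ a.s.\ and in $L^1$. By Jensen's inequality the $\gamma(\xi_n)$ and $\gamma(\zeta_n)$ are uniformly integrable. We mark by $n$ the objects associated with the laws $\mu_1^n,\mu_2^n$ of $\xi_n,\zeta_n$. Thus $\sigma_n^2\to\sigma^2$, and $D_n\to D$ uniformly.

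Choose models $\pi_n$ for these marginals with $\pi_n[\phi(W)]\le P_n+1/n$. Under them $X$, $Y$, $\gamma(X)$ and $\gamma(Y)$ are uniformly integrable, and hence so is $W$, by \eqref{eq:model}. So along a subsequence $\pi_n$ converges weakly to some $\pi$. The conditional identities in \eqref{eq:model}, tested against bounded continuous functions of $(X,W)$, pass to the limit. Therefore $\pi\in\MM'$ and
\begin{equation}\label{eq:primal-limit}
P\le\pi[\phi(W)]\le\liminf P_n.
\end{equation}

\noindent{\bf The limiting barrier.} Let $R_n$ be given by Proposition~\ref{proposition:finite} with $\varepsilon=1/n$. Along a further subsequence the closed sets $\{(y,\theta):R_n(y)\le\theta\}$ converge in $\JJ\times(0,\infty)$ in the sense of Painlev\'e--Kuratowski \cite[Theorem~4.18]{rw}. The limit is closed and is stable under increasing $\theta$. It therefore equals $\{(y,\theta):R(y)\le\theta\}$ for a barrier $R$, which vanishes off the interior of $I$. By Lemma~\ref{lemma:convergence}\ref{conv:i},
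\begin{equation}\label{eq:liminf}
\liminf g^n_\theta(x_n)\ge g_\theta(x)\quad\text{whenever }x_n\to x\text{ in }\JJ\text{ and }\theta>0.
\end{equation}

Fix $s>0$. With $w=g^n_s(x)$ we see that the infimum in \eqref{eq:plain} is at most $\phi^*(s)+\int_0^sg^n_\theta(x)d\theta$. Consequently
$$-1\le\Psi_n(R_n)\le\phi^*(s)+s\sigma_n^2-\int_s^\infty\mu_2^n[g^n_\theta]\,d\theta\le\phi^*(s)+s\sigma_n^2-s\,\mu_2^n[g^n_{2s}].$$
By \eqref{eq:liminf} and Fatou's lemma, $\mu_2[g_\theta]<\infty$ for every $\theta>0$. Suppose that $g_\theta$ were infinite on a gap. This gap is not proper and is contained in $I$, so it shares an end with both $\JJ$ and $I$. It then has positive $\mu_2$-measure, a contradiction. Hence every $g_\theta$ is finite.

If $s<\theta$, every point of $K_s$ is a limit of points of $K^n_\theta$. So Lemma~\ref{lemma:convergence}\ref{conv:ii} gives
\begin{equation}\label{eq:limsup}
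\limsup g^n_\theta(x_n)\le g_s(x)\quad\text{whenever }x_n\to x\text{ in }\JJ\text{ and }0<s<\theta.
\end{equation}
In particular $g^n_\theta(x_n)\to g_\theta(x)$ for all but countably many $\theta$.

\noindent{\bf The first term of $\Psi$.} Let $x_n\to x$ in $\JJ$, let $\Lambda(x,w)<\infty$ and let $w'>w$. Then $g_M(x)<w'$ for some $M\ge1$. By \eqref{eq:limsup}, for all large $n$ the integrand of $\Lambda_n(x_n,w')$ vanishes for $\theta\ge M+1$ and is bounded in absolute value by $w'+g_{1/2}(x)+1$. Hence $\Lambda_n(x_n,w')\to\Lambda(x,w')\le\Lambda(x,w)$, and so $\limsup u_n(x_n)\le\phi(w')+\Lambda(x,w)$. Letting $w'\downarrow w$ and minimizing over $w$ gives $\limsup u_n(x_n)\le u(x)$. By \eqref{eq:u-bounded}, Fatou's lemma applies to $u_n(\xi_n)$, and
$$\limsup\mu_1^n[u_n]\le\mu_1[u].$$

\noindent{\bf The second term of $\Psi$.} For every $\theta$ we have $\liminf\mu_2^n[g^n_\theta]\ge\mu_2[g_\theta]$. For all but countably many $\theta$, the convex functions $\gamma_\theta^n$ converge to $\gamma_\theta$ at all rational points, hence locally uniformly. Their second derivatives then converge vaguely. By \eqref{eq:spread},
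\begin{align*}
\liminf\big(\mu_2^n[g^n_\theta]-\mu_1^n[g^n_\theta]\big)&=\liminf\int D_n\,d(\gamma^n_\theta)''-\sigma^2\\
&\ge\int D\,d\gamma_\theta''-\sigma^2=\mu_2[g_\theta]-\mu_1[g_\theta].
\end{align*}
These differences are bounded below by $-\sup_n\sigma_n^2$. Fatou's lemma in $\theta$ now gives $\liminf c_n(R_n)\ge c(R)$. As $c_n(R_n)\le\phi^*(1)+1$, the barrier $R$ is admissible.

Altogether $\Psi(R)\ge\limsup\Psi_n(R_n)\ge\limsup P_n$. On the other hand $\Psi(R)\le P$ by Proposition~\ref{proposition:weak}. With \eqref{eq:primal-limit} this yields $\pi[\phi(W)]=P=\Psi(R)$.
\end{proof}

\section{A family of concave martingale transport minimizations}\label{section:concave}
From now on $\phi$ is in addition \emph{strictly concave}. Then $\phi'$ is positive and strictly decreasing on $(0,\infty)$. Since $\pi[W]$ does not depend on the model, subtracting an affine function reduces to this case every continuous strictly concave $\phi$ whose slope at infinity is finite.

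\subsection{Characterization of the minimizers}\label{subsection:characterization}
Set $\Theta:=\phi'(W)$ on $\{W>0\}$ and $\Theta:=\infty$ on $\{W=0\}$. For $\phi=\sqrt\cdot$ this is $\Theta=1/(2V)$. In any model $Y=X$ a.s.\ on $\{W=0\}$, because $\gamma$ is strictly convex; we say that this mass \emph{rests}. For an admissible barrier put
$$H(x,\theta):=\phi^*(\theta)+\int_1^\theta g_s(x)\,ds,\qquad\theta\in(0,\infty],$$
with $\phi^*(\infty):=0$ and $\int_1^\theta:=-\int_\theta^1$ for $\theta<1$.

\begin{theorem}\label{theorem:structure}
For an admissible barrier $R$ we have $u=\inf_{\theta\in(0,\infty]}H(\cdot,\theta)$. For $\pi\in\MM'$ the following are equivalent.
\begin{enumerate}[(i)]
\item\label{str:i} $\pi$ is a minimizer of \eqref{eq:problem} and $R$ is a maximizer of $\Psi$.
\item\label{str:ii} A.s.-$\pi$:
\begin{enumerate}[(A)]
\item $\Theta$ minimizes $H(X,\cdot)$ over $(0,\infty]$;
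\item if $W>0$, then $X$ lies in a proper gap $(A,B)$ of $K_\Theta$, and $Y\in\{A,B\}$.
\end{enumerate}
\end{enumerate}
In particular there is one barrier for which the minimizers of \eqref{eq:problem} are exactly the models that satisfy \textup{(A)} and \textup{(B)}.
\end{theorem}

\begin{remark}
For $\phi=\sqrt\cdot$ we have $\phi^*(\theta)=1/(4\theta)$, and Theorem~\ref{theorem:duality} with Remark~\ref{remark:compact} gives \eqref{eq:intro}. By (B), $Y$ can be realized as the point at which a Brownian motion started from $X$ first meets $\{R\le\Theta\}$. This is the barrier property of \cite{shadow}. It forces
\begin{equation}\label{eq:fixed}
W=\ell_{AB}(X)-\gamma(X)=g_{\phi'(W)}(X)\quad\text{on }\{W>0\},
\end{equation}
which in the smooth case just says that $\Theta$ is a critical point of $H(X,\cdot)$. Condition (A) selects among the critical points, and decides which mass may rest.
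\end{remark}

\begin{proof}
For $\theta\in(0,\infty)$,
$$\theta w+\Lambda(x,w)=\int_1^\theta g_s(x)\,ds+\int_0^\theta(w-g_s(x))^+ds+\int_\theta^\infty(g_s(x)-w)^+ds.$$
Indeed this holds at $\theta=1$, and both sides, if finite, have derivative $w$ in $\theta$. The last two integrals vanish when $w=g_\theta(x)$, so
\begin{equation}\label{eq:conjugate}
\min_{w\ge0}\big(\theta w+\Lambda(x,w)\big)=\int_1^\theta g_s(x)\,ds,\quad\text{attained at }w=g_\theta(x).
\end{equation}
Since $\phi(w)=\inf_{\theta\in(0,\infty)}(\phi^*(\theta)+\theta w)$, exchanging the two infima (as in Toland's duality \cite{toland}) gives $u(x)=\inf_{\theta<\infty}H(x,\theta)$. Also $H(x,\infty)=\phi(0)+\Lambda(x,0)\ge u(x)$. This proves the first assertion. It shows as well that
\begin{equation}\label{eq:H}
\phi(W)+\Lambda(X,W)=H(X,\Theta)\quad\text{if }W=0\text{ or }0<W=g_\Theta(X),
\end{equation}
because $\phi(W)=\phi^*(\Theta)+\Theta W$ when $W>0$.

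By Theorem~\ref{theorem:duality} and \eqref{eq:slack}, statement \ref{str:i} is equivalent to
\begin{equation}\label{eq:cs}
\phi(W)+\Lambda(X,W)=u(X)\text{ a.s.},\quad\text{and}\quad e_s=0\text{ a.s.\ for a.e.\ }s>0.
\end{equation}

Assume \eqref{eq:cs}. Suppose that $W>0$ and that $w:=g_\Theta(X)$ differs from $W$. Strict concavity and \eqref{eq:conjugate} give
$$\phi(w)+\Lambda(X,w)<\phi(W)+\Theta(w-W)+\Lambda(X,w)\le\phi(W)+\Lambda(X,W),$$
which a.s.\ does not happen. So $W=g_\Theta(X)$ a.s.\ on $\{W>0\}$, and (A) follows from \eqref{eq:H}.

Next, take a countable dense set of $s$ for which $e_s=0$ a.s. On $\{\Theta<s\}$ we have $g_s(X)\le W$, hence $g_s(Y)=0$, that is $R(Y)\le s$, a.s. Thus $Y\in K_\Theta$ a.s.\ on $\{W>0\}$. Now condition on $(X,W)$ with $W>0$. As $g_\Theta(X)>0$, the point $X$ lies in a gap of $K_\Theta$. On this gap $\gamma_\Theta$ agrees with an affine function $\ell$, and $\ell\le\gamma_\Theta$ everywhere. The variable $\gamma(Y)-\ell(Y)=\gamma_\Theta(Y)-\ell(Y)$ is nonnegative, and its conditional mean is $\gamma(X)+W-\gamma_\Theta(X)=0$. So $Y$ is a zero of the strictly convex function $\gamma-\ell$. Since $Y\in K_\Theta$ has conditional mean $X$, the gap is proper. Its two endpoints are then the only zeros of $\gamma-\ell$. This is (B).

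Conversely, assume (A) and (B). Then \eqref{eq:fixed} and \eqref{eq:H} give the first half of \eqref{eq:cs}. On $\{W=0\}$ we have $Y=X$, so $e_s=0$. Let $W>0$. If $s\ge\Theta$, then $Y\in K_s$ and $g_s(X)\le W$, so $e_s=0$. If $s<\Theta$, then $\gamma_s$ is affine on $[A,B]$. Hence $\pi[g_s(Y)\vert X,W]=g_s(X)-W\ge0$, and again $e_s=0$.
\end{proof}

The theorem can be used to verify a guess.

\begin{example}\label{example:explicit}
Let $\JJ=\RR$, $\gamma=\id^2$ and $\phi=\sqrt\cdot$, so that $V$ is the conditional standard deviation of $Y$. Let $q\approx4.92$ be the root in $(1,\infty)$ of $q\ln q=2(q-1)$. Let $X$ be uniform on $[1,10]$, and toss an independent fair coin at the first date. On heads $Y=X$. On tails $Y\in\{0,qX\}$ with mean $X$, so that $W=(q-1)X^2$. This defines $\mu_1$, $\mu_2$ and a model $\pi$. We claim that $\pi$ is the only minimizer.

Put $\alpha:=q/\sqrt{q-1}$ and $R(y):=\frac\alpha{2y}\one_{\{y>0\}}$. Then $K_\theta$ has the single gap $(0,\frac\alpha{2\theta})$, the barrier is admissible, and (B) holds. Let $x>0$ and $r:=\alpha/(2\theta x)$. For $r\le1$ we have $H(x,\theta)-H(x,\infty)=1/(4\theta)>0$. For $r>1$,
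$$H(x,\theta)-H(x,\infty)=\frac1{4\theta}-\int_\theta^{\alpha/(2x)}x\left(\frac\alpha{2s}-x\right)ds=\frac{rx}{2\alpha}\left(1-\alpha^2\,\frac{r\ln r-r+1}{r^2}\right).$$
The last fraction has its unique maximum at $r=q$, where it equals $\alpha^{-2}$. So $H(x,\cdot)$ has exactly two minimizers, which correspond to heads and tails, and (A) holds. Thus $\pi$ and $R$ are optimal, and every minimizer uses only these two moves. The law $m$ of $X$ on $\{W>0\}$ then satisfies $\mu_2=\mu_1-m+q^{-1}(q\,\id)_\star m$ on $(0,\infty)$. This determines $m$, since $q^{-1}<1$.

Here $\pi(V=0\vert X)=\frac12$, so $V$ is not a function of $X$. Moreover the resting mass $\frac12\mu_1$ is strictly smaller than $\mu_1\land\mu_2$. This is unlike the lower bound for the forward-starting straddle \cite{hk}, where all the common mass rests.
\end{example}

\subsection{Case when $\mu_2$ is atomless}\label{subsection:atomless}
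For the rest of the paper $R$ is a fixed optimal barrier. Let $N$ consist of the strict local minima of $R$ and of the endpoints of the gaps of the sets $K_q$, for rational $q>0$. The set $N$ is countable.

\begin{definition}
A \emph{chord} is a triple $c=(a,b,w)$ such that $w>0$, $(a,b)$ is a proper gap of $K_{\phi'(w)}$, $a,b\notin N$, and the equation $\ell_{ab}(x)-\gamma(x)=w$ has a solution. This equation has at most two solutions, both in $(a,b)$; we denote them by $x_-(c)\le x_+(c)$. The set of chords, which is Borel, is denoted by $\CC$.
\end{definition}

\begin{proposition}\label{proposition:graphs}
Every chord has $R(a)=R(b)=\phi'(w)$, and distinct chords have no endpoint in common. If $\mu_2$ is atomless and $\pi$ is a minimizer, then a.s.\ on $\{W>0\}$ the triple $C:=(A,B,W)$ is a chord. Hence on this event $C$ is a Borel function of $Y$ that does not depend on $\pi$, and
$$\phi'(W)=R(Y),\qquad X\in\{x_-(C),x_+(C)\}.$$
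\end{proposition}
\begin{proof}
Let $y\in\JJ\backslash N$ be an endpoint of a gap of $K_\theta$, so that $R(y)\le\theta$. If there were a rational $q\in(R(y),\theta)$, then $y$ would be an endpoint of a gap of $K_q$. Hence $\theta=R(y)$. If $y$ were an endpoint of two gaps of $K_{R(y)}$, it would be a strict local minimum of $R$. So $y$ determines $\theta$ and the gap. As $\phi'$ is injective, the first assertion follows.

Given $(X,W)$ with $W>0$, each of $A$ and $B$ is the value of $Y$ with positive probability. So $\mu_2(N)=0$ implies $A,B\notin N$ a.s. The rest follows from \eqref{eq:fixed}, and from the fact that an injective Borel map has a Borel inverse.
\end{proof}

\subsection{Uniqueness}\label{subsection:unique}
In the VIX case we use the tail condition
\begin{equation}\label{eq:tail}\tag{T}
\begin{gathered}
\mu_2[\id^{-\varepsilon}]<\infty\text{ for some }\varepsilon>0,\\
D>0\text{ on }(0,\infty),\qquad\lim_{k\to\infty}k^{-1}\ln D(k)=0.
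\end{gathered}
\end{equation}
Its last part asks only that calendar spreads decay more slowly than exponentially in the strike. Distinct lognormal marginals satisfy \eqref{eq:tail}, since for them $|\ln D(k)|=O((\ln k)^2)$ as $k\to\infty$.

\begin{theorem}\label{theorem:unique}
Let $\mu_2$ be atomless. Then a minimizer of \eqref{eq:problem} is determined by its resting mass $\pi(X\in\cdot,W=0)$. The minimizer is unique in each of the following cases:
\begin{enumerate}[(a)]
\item\label{uniq:a} $\mu_1$ and $\mu_2$ are mutually singular;
\item\label{uniq:b} $\mu_1$ has compact support;
\item\label{uniq:c} $\gamma=\id^2$ and $\phi=\sqrt\cdot$;
\item\label{uniq:d} we are in the VIX case and \eqref{eq:tail} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
The argument for \eqref{eq:primal-limit} shows that $\MM'$ is weakly compact. So in these cases any sequence of models whose values tend to $P$ converges weakly to the minimizer.
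\end{remark}

\begin{example}
Atoms can destroy uniqueness. Let $\JJ=\RR$, $\gamma=\id^2$, $\mu_1=\frac12(\delta_{-1}+\delta_1)$ and $\mu_2=\frac38(\delta_{-2}+\delta_2)+\frac14\delta_0$. Every model has $1\le W\le3$ and $\pi[W]=2$, so any model with $W\in\{1,3\}$ is optimal. There is one for each $p\in[0,\frac12]$: send mass $p$ from $-1$ to $\{-2,0\}$, mass $\frac12-p$ from $1$ to $\{0,2\}$, and the remainder to $\{-2,2\}$.
\end{example}

The obstacle to uniqueness is that a point may be indifferent between resting and moving, as in Example~\ref{example:explicit}. If more mass arrives at such a point, more can be sent on from it. We will show that two distinct minimizers would produce arbitrarily long chains of such corrections, and that these chains cannot exist. We prepare two lemmas. Let
$$T:=\{x\in\JJ:H(x,\infty)=u(x)\}$$
be the set where resting is optimal. Let $T'$ be the set of those points of $T$ at which $T$ accumulates from both sides. The set $T\backslash T'$ is countable. We say that $x$ \emph{feeds} the chord $c=(a,b,w)$ if $x\in\{x_-(c),x_+(c)\}$ and $\phi'(w)$ minimizes $H(x,\cdot)$.

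\begin{lemma}\label{lemma:tie}
Let an endpoint $y$ of the chord $c=(a,b,w)$ feed the chord $c'=(a',b',w')$. Then $w<w'$ and $(a,b)\subset(a',b')$. If moreover $y\in T'$, $\gamma$ is differentiable and $\phi=\sqrt\cdot$, then:
\begin{enumerate}[(i)]
\item\label{tie:i} some $K_s$ has a proper gap $(\tilde a,\tilde b)\supset(a,b)$ with $\ell_{\tilde a\tilde b}'\le\gamma'(y)$;
\item\label{tie:ii} if $y=b$ and $\gamma'$ is concave, then $\gamma'(x)<\ell_{ab}'$ for every $x$ that feeds $c$;
\item\label{tie:iii} if $y=a$ and $\gamma'$ is convex, then $\gamma'(x)>\ell_{ab}'$ for every $x$ that feeds $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta:=\phi'(w)=R(y)$ and $\theta':=\phi'(w')$. As $y\notin K_{\theta'}$ we have $\theta'<\theta$, so $w<w'$. For $s\in[\theta',\theta)$ the interval $(a,b)\cup\{y\}$ is contained in a gap of $K_s$, which in turn is contained in $(a',b')$. This proves the first assertion.

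Let $\ell_s$ be the affine function that agrees with $\gamma_s$ on this gap. Then $\ell_s\le\gamma_s$ on $\JJ$, and the slopes $\ell_s'$ are bounded. Define
$$Q(z):=\int_{\theta'}^\theta(\ell_s(z)-\gamma(z))\,ds,\qquad z\in\JJ.$$
For $z\in T$ the inequality $H(z,\infty)\le H(z,\theta')$ gives
$$Q(z)\le\int_{\theta'}^\infty g_s(z)\,ds\le\phi^*(\theta').$$
At $z=y$ both inequalities are equalities: $g_s(y)=0$ for $s\ge\theta$, and both $\theta'$ and $\infty$ minimize $H(y,\cdot)$. So $y$ maximizes $Q$ over $T$. As $y\in T'$, it follows that $Q'(y)=0$. Thus $\gamma'(y)$ is the average of the slopes $\ell_s'$, which proves \ref{tie:i}. It also follows that
$$Q(z)=\phi^*(\theta')-(\theta-\theta')\big(\gamma(z)-\gamma(y)-\gamma'(y)(z-y)\big).$$

Let $x$ feed $c$. Then $Q(x)=\int_{\theta'}^\theta g_s(x)ds$, so $H(x,\theta)\le H(x,\theta')$ reads $Q(x)\le\phi^*(\theta')-\phi^*(\theta)$. For the square root $\phi^*(\theta)=\theta w$. Comparing with the last display we obtain
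$$\gamma(x)-\gamma(y)-\gamma'(y)(x-y)\ge\frac{\theta w}{\theta-\theta'}>w.$$
Put $h:=\ell_{ab}-\gamma$, so that $h(y)=0$ and $h(x)=w$. The inequality becomes $h'(y)(x-y)>2h(x)$. In case \ref{tie:ii} the function $h'$ is convex, so
$$-h'(b)(b-x)>2h(x)=-2\int_x^bh'(z)\,dz\ge-(b-x)\big(h'(x)+h'(b)\big).$$
Hence $h'(x)>0$, as claimed. Case \ref{tie:iii} follows by reflection.
\end{proof}

\begin{lemma}\label{lemma:tail}
In the VIX case assume \eqref{eq:tail}. There is a continuous $\omega:(0,\infty)\to\RR$, tending to $0$ at infinity, such that $\ln(b/a)\le b\,\omega(b)$ for every proper gap $(a,b)$ of every $K_s$.
\end{lemma}
\begin{proof}
Let $\pi$ be a minimizer, and write $D(b)=\pi[(b-Y)^+-(b-X)^+]$. The conditional expectation of the integrand given $(X,W)$ vanishes unless $W>0$ and $A<b<B$. In that event $\Theta<R(b)\le s$, so $(a,b]$ does not meet $K_\Theta$, and $A\le a$. The conditional expectation is then at most $b\,\pi(Y\le a\vert X,W)$. Therefore
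$$D(b)\le b\,\mu_2((0,a])\le b\,a^\varepsilon\mu_2[\id^{-\varepsilon}].$$
Take $\omega(b):=(\varepsilon b)^{-1}\ln\big(b^{1+\varepsilon}\mu_2[\id^{-\varepsilon}]/D(b)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:unique}]
{\bf The difference of two minimizers.} Let $\pi,\tilde\pi$ be minimizers, with resting masses $\rho,\tilde\rho$. Let $\eta$ be the restriction of $\pi-\tilde\pi$ to $\{W>0\}$. Since the marginals agree,
$$\Delta:=\tilde\rho-\rho=X_\star\eta=Y_\star\eta.$$
Both $\rho$ and $\tilde\rho$ are dominated by $\mu_1\land\mu_2$, hence atomless, and by (A) they are carried by $T$. So $|\Delta|$ is carried by $T'$.

Let $m$ be the image under $C$ of the restriction of $\pi+\tilde\pi$ to $\{W>0\}$. Let $\eta_-$ and $\eta_+$ be the densities, with respect to $m$, of the images under $C$ of the restrictions of $\eta$ to $\{X=x_-(C)\}$ and to $\{X\ne x_-(C)\}$. For $c=(a,b,w)\in\CC$ put $p_\pm:=(b-x_\pm(c))/(b-a)\in(0,1)$ and
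$$\alpha:=p_-\eta_-+p_+\eta_+,\qquad\beta:=(1-p_-)\eta_-+(1-p_+)\eta_+.$$
Regard $a$, $b$ and $x_\pm$ as maps on $\CC$. By (B),
$$(x_-)_\star(\eta_-m)+(x_+)_\star(\eta_+m)=\Delta=a_\star(\alpha m)+b_\star(\beta m).$$
By Proposition~\ref{proposition:graphs} the maps $a$ and $b$ are injective and have disjoint ranges, so nothing cancels on the right. Hence
\begin{equation}\label{eq:balance}
a_\star(|\alpha|m)+b_\star(|\beta|m)=|\Delta|\le(x_-)_\star(|\eta_-|m)+(x_+)_\star(|\eta_+|m).
\end{equation}

Call $x_\pm(c)$ a \emph{source} of $c$ if $\eta_\pm(c)\ne0$. Call $a$ a \emph{sink} of $c$ if $\alpha(c)\ne0$, and $b$ a sink of $c$ if $\beta(c)\ne0$. After changing $\eta_\pm$ on an $m$-null set, we have $\eta_+=0$ wherever $x_-=x_+$, and every source of $c$ belongs to $\supp(\mu_1)$ and feeds $c$. A chord with exactly one source has two sinks. A chord with two sources has at least one sink, because $p_-\ne p_+$.

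Let $\CC_0$ be the set of chords that have a source. If $m(\CC_0)=0$, then $\eta=0$ by (B), hence $\Delta=0$, and $\pi=\tilde\pi$. If $\Delta=0$, then by \eqref{eq:balance} almost no chord has a sink, so $m(\CC_0)=0$. This proves the first assertion, and case \ref{uniq:a}.

\noindent{\bf Chains.} Suppose now that $\pi\ne\tilde\pi$, so that $m(\CC_0)>0$. Let $\CC_{n+1}$ be the set of those $c\in\CC_n$ each of whose sinks lies in $T'$ and is a source of some member of $\CC_n$. We claim that $\CC_0\backslash\CC_n$ is $m$-null for every $n$. Suppose that $\CC_n$ contains a Borel set of full measure in $\CC_0$. The sources of the members of this Borel set form an analytic set $Z$. By the inequality in \eqref{eq:balance}, $Z\cap T'$ carries $|\Delta|$. By the equality in \eqref{eq:balance}, all sinks of almost every chord then lie in $Z\cap T'$. The claim follows by induction.

Fix $c_0\in\bigcap_n\CC_n$. For every $n$ we can build a \emph{chain} of chords $c_k=(a_k,b_k,w_k)\in\CC_{n+1-k}$, $0\le k\le n+1$, in which a sink $y_k\in T'$ of $c_k$ is a source of $c_{k+1}$, $0\le k\le n$. At each step we are free to choose which sink to follow. The chords $c_0,\ldots,c_n$ belong to $\CC_1$. By Lemma~\ref{lemma:tie} the intervals $(a_k,b_k)$ and the numbers $w_k$ increase with $k$.

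\noindent{\bf Case \ref{uniq:b}.} Let $L$ be a Lipschitz constant of $\gamma$ on the compact interval $I_1:=\conv(\supp(\mu_1))$. The sources and the sinks of a chord in $\CC_1$ lie in $I_1$. Such a chord has two sources or two sinks, and $\ell_{ab}-\gamma$ takes the same value at these two points. So $|\ell'_{ab}|\le L$, and $\ell_{ab}-\gamma$ is $2L$-Lipschitz on $I_1$.

Let $k<j\le n$. The function $\ell_{a_{k+1}b_{k+1}}-\gamma$ equals $w_{k+1}\ge w_0$ at $y_k$. It is nonpositive at $y_j$, since $y_j\notin(a_{k+1},b_{k+1})$. Thus the points $y_0,\ldots,y_n$ of $I_1$ are at distance at least $w_0/(2L)$ from each other. This is impossible for large $n$.

\noindent{\bf Cases \ref{uniq:c} and \ref{uniq:d}.} In both cases $\gamma'$ is concave. Let $c\in\CC_1$. If $b$ is a sink of $c$, then by Lemma~\ref{lemma:tie}\ref{tie:ii} every source of $c$ lies strictly to the left of the maximum point of $\ell_{ab}-\gamma$. So there is exactly one source, and $a$ is a sink as well. As $c$ has at least one sink, \emph{the left endpoint of every chord in $\CC_1$ is a sink}.

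In case \ref{uniq:c} the same is true of the right endpoint, by Lemma~\ref{lemma:tie}\ref{tie:iii}. A source $x$ of $c_0$ then satisfies both $\gamma'(x)<\ell_{a_0b_0}'$ and $\gamma'(x)>\ell_{a_0b_0}'$, which is absurd.

In case \ref{uniq:d} we follow the left endpoints: $y_k=a_k$. Since $\ell_{a_{k+1}b_{k+1}}$ is decreasing,
$$w_0\le w_{k+1}=\ell_{a_{k+1}b_{k+1}}(a_k)-\gamma(a_k)\le\gamma(a_{k+1})-\gamma(a_k),$$
and so $a_n\le a_0e^{-n\tau w_0/2}$. Apply Lemma~\ref{lemma:tie}\ref{tie:i} at $y=a_n$. It gives a proper gap $(\tilde a,\tilde b)\supset(a_0,b_0)$ of some $K_s$ with
$$\ln(\tilde b/\tilde a)\ge\frac{\tilde b-\tilde a}{a_n}\ge\tilde b\,\frac{1-a_0/b_0}{a_n}.$$
By Lemma~\ref{lemma:tail}, $(1-a_0/b_0)/a_n\le\sup_{[b_0,\infty)}\omega<\infty$. This fails for large $n$.
\end{proof}

\begin{question}
In the VIX case, is the minimizer unique for every atomless $\mu_2$? The proof shows that a counterexample would need gaps $(a,b)$ with $b$ bounded away from $0$ and $b^{-1}\ln(b/a)$ unbounded.
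\end{question}

\subsection{Two consequences}\label{subsection:consequences}
We return first to the functionally generated subhedges of \cite[Section~6]{gmn}. By these we mean the portfolios determined by a concave $\psi:\RR\to\RR$ and a constant $\kappa$, whose static legs, assumed integrable, are
$$u_1(x)=\inf_{w\ge0}\big(\sqrt w-\psi(\gamma(x)+\kappa x+w)\big),\qquad u_2(y)=\psi(\gamma(y)+\kappa y).$$

\begin{corollary}\label{corollary:ridge}
In the VIX case, under \eqref{eq:tail}, every such portfolio has $\mu_1[u_1]+\mu_2[u_2]<P$.
\end{corollary}
\begin{proof}
Let $\pi$ be a minimizer. Put $Z:=\gamma(Y)+\kappa Y$ and $\bar Z:=\pi[Z\vert X,W]=\gamma(X)+\kappa X+W$. Then
$$u_1(X)+\pi[\psi(Z)\vert X,W]\le u_1(X)+\psi(\bar Z)\le\sqrt W.$$
Suppose that both inequalities are a.s.\ equalities, and condition on $(X,W)$ with $W>0$. If $Z$ is not constant, then by the first equality $\psi$ is affine near $\bar Z$. The function minimized in $u_1(X)$ is then strictly concave near $W$, contradicting the second equality. Hence $\gamma(A)+\kappa A=\gamma(B)+\kappa B$, that is, $\ln(B/A)=M(B-A)$ with $M:=\kappa\tau/2$.

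This forces $M>0$ and $A<1/M$. So Lemma~\ref{lemma:tail} gives $\omega(B)\ge M-1/B$, and $B$ is essentially bounded on $\{W>0\}$. Then $D(k)=0$ for large $k$, contrary to \eqref{eq:tail}.
\end{proof}

Thus these portfolios can be optimal only if the lines $\ell_{AB}$ are all parallel. A barrier lets their slope vary.

Finally, let $\MM$ be the set of martingale couplings of $\mu_1$ and $\mu_2$. For $\nu\in\MM$ put
$$W_\nu:=\nu[\gamma(Y)\vert X]-\gamma(X),\qquad J(\nu):=\nu[\phi(W_\nu)].$$
Cox and Vidmar \cite{cv} observe that for finitely supported $\mu_1$ the minimum of $J$ is attained at a \emph{curtain transport}. This is a martingale coupling carried by a Borel set $\Gamma$ such that, of any two sections $\Gamma_x$ and $\Gamma_{x'}$ with $x\ne x'$, at least one misses the interior of the convex hull of the other.

\begin{corollary}\label{corollary:cv}
Let $\mu_1$ be atomless. Then $\inf_{\MM}J=P=\max\Psi$. A coupling $\nu\in\MM$ attains the infimum if and only if $(X,W_\nu,Y)_\star\nu$ satisfies \textup{(A)} and \textup{(B)}, and it is then a curtain transport. In the cases of Theorem~\ref{theorem:unique} there is at most one such $\nu$. In Example~\ref{example:explicit} there is none.
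\end{corollary}
\begin{proof}
Since $(X,W_\nu,Y)_\star\nu\in\MM'$, we have $J\ge P$. For the converse we use \cite[Theorem~2.1]{jp}, in the following form. Let $\pi$ be the law of an integrable triple $(X,W,Y)$ with $\pi[Y\vert X,W]=X$. Let the laws $\lambda_k$ converge to $(X,W)_\star\pi$ in the $1$-Wasserstein distance, with first marginals dominated by $Y_\star\pi$ in convex order. Then $\pi$ is a weak limit of laws $\pi_k$ such that $(X,W)_\star\pi_k=\lambda_k$, $Y_\star\pi_k=Y_\star\pi$ and $\pi_k[Y\vert X,W]=X$.

Take for $\pi$ a minimizer of \eqref{eq:problem}. As $\mu_1$ is atomless, the couplings of $\mu_1$ and $W_\star\pi$ under which $W$ is a function of $X$ are weakly dense among all couplings (see e.g.\ \cite{bl}). Choose the $\lambda_k$ among them, and put $\nu_k:=(X,Y)_\star\pi_k\in\MM$. For $\varepsilon\in(0,1)$ let $\Theta_\varepsilon:=(\Theta\lor\varepsilon)\land\varepsilon^{-1}$. This is a bounded function of $W$, and under $\pi_k$ it is a function of $X$. From $\phi(w)\le\phi^*(\theta)+\theta w$ we get
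$$J(\nu_k)\le\pi_k\big[\phi^*(\Theta_\varepsilon)+\Theta_\varepsilon(\gamma(Y)-\gamma(X))\big]\xrightarrow[k\to\infty]{}\pi\big[\phi^*(\Theta_\varepsilon)+\Theta_\varepsilon W\big].$$
The convergence holds because the three one-dimensional marginals of $\pi_k$ are fixed, so that each factor can be approximated by a bounded continuous function, uniformly in $k$. As $\varepsilon\downarrow0$, the last integrand tends to $\phi(W)$, and by convexity of $\phi^*$ it is at most $\phi^*(1)+W$. Hence $\inf_\MM J=P$.

The assertions on attainment now follow from Theorems~\ref{theorem:structure} and~\ref{theorem:unique} and Example~\ref{example:explicit}. If $\nu$ is optimal, then $\Theta$, $A$ and $B$ are functions of $x$. Take $\Gamma_x:=\{A(x),B(x)\}$, or $\Gamma_x:=\{x\}$ if $x$ rests. If $y'\in\Gamma_{x'}$ lies in $(A(x),B(x))$, then $\Theta(x)<R(y')\le\Theta(x')$. This cannot also hold with $x$ and $x'$ exchanged, so $\nu$ is a curtain transport.
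\end{proof}

\end{document}
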